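\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\LX}{L^\theta X}
\nc{\cO}{\mathcal{O}}
\nc{\cL}{\mathcal{L}}
\nc{\cN}{\mathcal{N}}
\nc{\sH}{\mathscr{H}}
\nc{\bA}{\mathbb{A}}
\nc{\bP}{\mathbb{P}}
\nc{\bZ}{\mathbb{Z}}
\nc{\bF}{\mathbb{F}}
\nc{\bGm}{\mathbb{G}_m}
\nc{\fg}{\mathfrak{g}}
\nc{\fI}{\mathfrak{i}}
\nc{\fm}{\mathfrak{m}}
\nc{\tW}{\widetilde{W}}
\nc{\IC}{\mathrm{IC}}
\nc{\Ad}{\mathrm{Ad}}
\nc{\pr}{\mathrm{pr}}

\begin{document}

\title{A short proof of purity and parity vanishing
for twisted loop symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Yi showed that the IC complexes of Iwahori and spherical orbit
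closures in a twisted loop symmetric space are pointwise pure and have
cohomology in one parity only. We give a short proof of this theorem, for all
equivariant local systems. Purity comes from intersecting the loop space with
a finite-dimensional linear space. Parity comes from showing that the locus
where a Frobenius eigenvalue can fail to be Tate has a closure stable under a
parahoric subgroup. We make no computation in the Lusztig--Vogan module and do
not assume the finite-dimensional case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$, a connected reductive group $G$ over
$k=\overline{\bF}_p$, and an involution $\theta_0$ of $G$. The loop group $LG$
carries the twisted involution $\theta(\gamma)(t)=\theta_0(\gamma(-t))$, and it
acts by twisted conjugation on
\[
\LX=\{\gamma\in LG\mid \gamma\theta(\gamma)=1\}.
\]
Take an Iwahori or spherical orbit in $\LX$, an irreducible equivariant local
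system on it, and the corresponding $\IC$-complex, shifted so as to begin in
degree zero. The main theorem of Chen and Yi \cite[\S7.1]{CY2} says that its
stalks vanish in odd degrees, and that in degree $2i$ the Frobenius eigenvalues
are $q^i$ times roots of unity. It implies that the twisted affine
Kazhdan--Lusztig--Vogan polynomials have non-negative coefficients. We reprove
these statements as Theorem~\ref{main} and Corollary~\ref{KLV}.

For finite-dimensional symmetric varieties the theorem is due to Lusztig and
Vogan \cite{LV}, and Mars and Springer \cite{MS} found a geometric proof. Chen
and Yi carried that proof over to loop spaces, first in the untwisted case
\cite{CY1}. They obtain purity from affine versions of the Mars--Springer
slices. For parity they sort the orbits into seven types relative to a simple
reflection, write out the Hecke action in each type, and derive an algorithm
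for Verdier duality which ends in the calculations of \cite{MS}. In finite
dimensions Virk \cite{V} gave a shorter argument, developed further in
\cite{SVW}. It uses the same slices, the decomposition theorem, and the
cleanness of cuspidal local systems.

Like these authors, we show that the stalks are pure and that their Frobenius
eigenvalues are \emph{Tate}, that is, integral powers of $q$ up to roots of
unity. Each half is shortened by one observation.

For purity, a slice need not be built from subgroups, nor be complementary to
the orbit. We write loops as matrices and intersect with the space of negative
weights of one cocharacter. This is visibly a cone of finite type, and a
tangent space computation shows that it sees the singularity.

For the Tate property, we treat all $*$-extensions of local systems at once.
On an orbit of a parahoric subgroup $P$, consider the points at which some
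$*$-extension is not Tate. One exact triangle on $\bP^1$ shows that the closure
of this set is $P$-stable. It misses the open Iwahori orbit, so it is empty.
Every other Iwahori orbit is reached from this situation along affine lines.
This replaces the Hecke module calculations and the appeal to \cite{MS}, and it
needs neither cuspidal local systems nor the decomposition theorem.

Several ingredients are borrowed. Deducing purity from a contraction goes back
to \cite{KL,S1}. Cocharacters fixed by the involution attached to a point are
used for this purpose in \cite[\S6.4]{MS} and, combined with loop rotation, in
\cite{CY1,CY2}. Section~\ref{orbits} adapts classical arguments of Richardson
and Springer \cite{R,S2}; its conclusions are known, see \cite{CY3},
\cite[\S7.2.1]{MS} and \cite[\S6.3]{CY2}. The computation of stalks on $\bP^1$
appears in \cite{V}, where it is traced to MacPherson. The closest precedent
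for our invariance argument is the induction on codimension that proves
cleanness in \cite[Lemma 7.4.1]{MS}, as presented in \cite{V}. That induction
propagates the vanishing of one special sheaf, whereas ours propagates the Tate
property of a whole category.

We prove everything we use about $\LX$. Besides the Bruhat decomposition and
the $\ell$-adic formalism, the outside inputs are Drinfeld's theorem on loop
spaces, which is needed to define the $\IC$-complexes, the weight theorems of
Deligne and Gabber, and Springer's contraction lemma. We do not revisit the
algorithm, the symplectic structures, or the applications to real groups in
\cite{CY2}.

Section~\ref{group} fixes notation. Section~\ref{orbits} describes the Iwahori
orbits, and Section~\ref{placid} sets up sheaves on their closures. Purity is
proved in Section~\ref{slices} and the Tate property in Section~\ref{Hecke}.
Section~\ref{results} combines the two.

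\section{Group data}\label{group}

Choose a $\theta_0$-stable maximal torus $T$ inside a $\theta_0$-stable Borel
subgroup. Let $I=T\ltimes U\subset L^+G$ be the corresponding Iwahori subgroup,
with pro-unipotent radical $U$ and Lie algebra $\fI$. A \emph{parahoric} will
mean a parahoric subgroup containing $I$. Examples are $I$, the arc group
$L^+G$, whose orbits are called spherical, and $P_s=I\sqcup IsI$ for a simple
affine reflection $s$. Let $N\subset LG$ be generated by $N_G(T)$ and the
elements $t^\nu$, $\nu\in X_*(T)$. Then $\tW=N/T$ is the extended affine Weyl
group. The involution $\theta$ preserves $I$, $U$, $T$, $N$ and the length
function $l$ on $\tW$.

Put $\sigma(\gamma)=\theta(\gamma)^{-1}$, so that $\LX=(LG)^\sigma$, and write
$g\cdot y=gy\theta(g)^{-1}$. A point $y\in\LX$ determines an involution
$\psi_y=\Ad_y\circ\theta$ of $LG$, and
\begin{equation}\label{translate}
\gamma y\in\LX\iff\gamma\psi_y(\gamma)=1,
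\qquad
g\cdot(\gamma y)=g\gamma\psi_y(g)^{-1}y.
\end{equation}
For $w\in\tW$ we form the scheme-theoretic intersections
\[
X_w=\LX\cap IwI,\qquad Z_w=\LX\cap\overline{IwI}.
\]
The first is open in the second, and is empty unless $\sigma(w)=w$.

\section{Iwahori orbits}\label{orbits}

\subsection{Orbits and local systems}
Each finite-dimensional quotient of $U$ is killed by a power of $p$. Hence
$\sqrt u=\lim_n u^{(p^n+1)/2}$ defines a morphism $U\to U$ with
$(\sqrt u)^2=u$.

\begin{lem}\label{sqrt}
\begin{itemize}
\item[(i)] If $u\in U$ and both $y$ and $uy$ lie in $\LX$, then
$uy=\sqrt u\cdot y$.
\item[(ii)] Let $\psi$ be an involution of a connected linear algebraic group
$M$. Let $g\in M$ act on $M^{-\psi}=\{m\mid m\psi(m)=1\}$ by
$m\mapsto gm\psi(g)^{-1}$. Then the orbit maps are smooth, and the orbits are
the connected components of $M^{-\psi}$.
\end{itemize}
\end{lem}
\begin{proof}
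(i) By \eqref{translate}, $\psi_y$ inverts $u$. By continuity it inverts
$\sqrt u$, so $\sqrt u\cdot y=(\sqrt u)^2y$.

(ii) Let $\psi_m=\Ad_m\circ\psi$ act on $\operatorname{Lie}M$. After right
translation, the tangent space to $M^{-\psi}$ at $m$ is $\ker(1+\psi_m)$, and
the differential of the orbit map has image $\operatorname{im}(1-\psi_m)$.
These agree since $p\ne2$. So the orbit maps are smooth, and all orbits are
open, hence closed.
\end{proof}

\begin{lem}\label{param}
\begin{itemize}
\item[(i)] The $I$-orbits in $X_w$ are its connected components, and they are
finite in number. Each contains a point $x\in N$, is formally smooth, and is
isomorphic to $I/I_x$.
\item[(ii)] An $I$-equivariant local system on an orbit is a direct sum of rank
one local systems with trivial square.
\end{itemize}
\end{lem}
\begin{proof}
(i) Write $y\in X_w$ in Bruhat coordinates as $u_1nu_2$, with $u_1,u_2\in U$
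and $n$ in the coset $wT\subset N$. The factor $n$ is unique, so
$\sigma(n)=n$. By Lemma~\ref{sqrt}(i),
\[
\theta(u_2)\cdot y=\theta(u_2)u_1n=\sqrt{\theta(u_2)u_1}\cdot n.
\]
Thus the action map $U\times(wT)^\sigma\to X_w$ has a section, and the
$I$-orbits are the preimages of the $T$-orbits under $y\mapsto n$. For
$x\in(wT)^\sigma$ we have $(wT)^\sigma=T^{-\psi_x}x$, so all the claims follow
from Lemma~\ref{sqrt}(ii).

(ii) Let $\psi=\psi_x$ with $x\in N$. We have $I\cap\psi(I)=T\ltimes U'$, where
$U'=U\cap xUx^{-1}$ is connected, and so $I_x=T^\psi\ltimes(U')^\psi$. The map
$u\mapsto\bigl(\sqrt{u\psi(u)^{-1}}\bigr)^{-1}u$ retracts $U'$ onto
$(U')^\psi$, which is therefore connected. For $h\in T^\psi$, the square $h^2$
lies in the connected subgroup $\{g\psi(g)\mid g\in T\}$ of $T^\psi$. Hence
$\pi_0(I_x)$ is a finite group killed by $2$.
\end{proof}

\subsection{Parahoric orbits}

\begin{lem}\label{dichotomy}
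Every $I$-orbit $\cO\subset X_w$ satisfies one of the following.
\begin{itemize}
\item[(a)] There are a simple reflection $s$ and a point $x'\in X_{w'}$, with
$l(w')<l(w)$, such that $Z_w$ is $P_s$-stable and $IsI\cdot x'=\cO$.
\item[(b)] $\cO$ is open in a closed orbit $Y\subset Z_w$ of a parahoric $P$.
\end{itemize}
\end{lem}
\begin{proof}
Pick $x\in\cO\cap N$ and let $J=\{s\mid sw<w\}$. For $s\in J$, applying
$\sigma$ gives $w\theta(s)<w$. Hence $Z_w$ is $P_s$-stable, and by the exchange
condition either $l(sw\theta(s))=l(w)-2$ or $sw=w\theta(s)$.

Suppose the first holds for some $s\in J$. Put $w'=sw\theta(s)$ and
$x'=\dot s^{-1}\cdot x$, with $\dot s\in N$ a lift of $s$. The set
$IsI\cdot x'$ is connected, contains $\cO$, and lies in
$IsIw'I\theta(s)I=IwI$. By Lemma~\ref{param} it equals $\cO$, which is (a).

Otherwise $sw=w\theta(s)$ for all $s\in J$. As $J$ is a descent set, it
generates a finite group $W_J$, and $w=w_Jv$ with $w_J$ longest in $W_J$ and
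$v$ shortest in $W_Jw$. Our assumption gives $w=v\theta(w_J)$ as well, and the
lengths add. So $sv<v$ would force $s\in J$, against the choice of $v$. Thus
$l(v)=0$. Let $P=IW_JI$. Since $v$ normalizes $I$ and
$v\theta(W_J)v^{-1}=W_J$, we have $\overline{IwI}=Px$ and $\psi_x(P)=P$.

Let $M$ be the quotient of $P$ by its pro-unipotent radical, a subgroup of $U$.
By \eqref{translate} we get a $P$-equivariant map $Z_w\to M^{-\psi_x}$ sending
$\gamma x$ to the class of $\gamma$. Each fibre lies in one $P$-orbit by
Lemma~\ref{sqrt}(i). So $Y=P\cdot x$ is the preimage of an $M$-orbit, and it is
closed by Lemma~\ref{sqrt}(ii). Finally, $\cO$ is open in $Z_w$, hence in $Y$.
\end{proof}

\section{Placidness and IC-complexes}\label{placid}

A closed quasi-compact subscheme of an ind-scheme is \emph{reasonable} if its
ideal in every larger such subscheme is finitely generated.

\begin{thm}[{\cite[Theorem 6.3]{D}}]\label{Drinfeld}
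Let $\kappa$ be a field. Every reasonable closed subscheme $Z$ of the loop
space of a smooth affine $\kappa(\!(z)\!)$-scheme is covered by finitely many
\'etale maps $Z^0\times\bA^\infty\to Z$, where $Z^0$ is affine of finite type
over $\kappa$ and $\bA^\infty$ is an affine space with countably many
coordinates.
\end{thm}

As observed in \cite[\S4]{CY2}, $\LX$ is the loop space of the $\sigma$-fixed
locus in the Weil restriction of $G$ from $k(\!(t)\!)$ to $k(\!(t^2)\!)$. This
locus is smooth because $p\neq2$. The subscheme $Z_w$ is reasonable, being the
preimage of a Schubert variety in $LG/I$.

From now on we fix $Z=Z_w$ and a finite field $\bF_q$ of definition, which we
enlarge whenever convenient. We call the maps of Theorem~\ref{Drinfeld}, taken
over $\bF_q$, \emph{charts}. We use constructible
$\overline{\mathbb Q}_\ell$-complexes on $Z$ and on its quotient stacks, as in
\cite{BKV}; all functors are derived. On a chart, any given constructible set
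or complex comes from $Z^0$ once finitely many coordinates have been moved into
$Z^0$. Closures and direct images along finitely presented maps are then
computed in finite type, by smooth base change.

By Lemma~\ref{param}, $Z$ is a finite union of locally closed $I$-orbits, which
are smooth in every chart. An orbit $P\cdot y$ of a parahoric lies in
$Py\theta(P)$, hence in some $Z_w$. So it contains a dense open $I$-orbit.
Being covered by translates of that orbit, it too is locally closed, smooth in
every chart, and isomorphic to $P/P_y$.

Let $\cL$ be an irreducible equivariant local system on an orbit $\cO$ of a
parahoric. We write $\IC(\cO,\cL)$ for the intermediate extension, computed in
charts and \emph{normalized to be $\cL$ in degree zero on $\cO$}. If
$\cO^\circ\subset\cO$ is the open $I$-orbit, then by smoothness
$\cL|_{\cO^\circ}$ is irreducible and
\begin{equation}\label{IC=IC}
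\IC(\cO,\cL)=\IC(\cO^\circ,\cL|_{\cO^\circ}).
\end{equation}
By Lemma~\ref{param}(ii), $\cL$ comes from a double cover. We take the cover to
be defined over $\bF_q$, so that Frobenius acts on stalks by $\pm1$. We also
assume that each $I$-orbit in $Z$ has a rational point in $N$.

For an $I$-equivariant Weil complex $K$ on $Z$ and an $I$-orbit $\cO$, we have
\begin{equation}\label{isotypic}
\sH^i(K)|_{\cO}=\bigoplus_{\cL}\cL\otimes V^i_{\cL},
\end{equation}
where $\cL$ runs over the irreducible equivariant local systems and the
$V^i_\cL$ are Frobenius modules. So, up to sign, the eigenvalues on stalks can
be read off at a single rational point of each orbit.

\section{Contracting slices}\label{slices}

\subsection{A linear section}
Fix $x\in Z\cap N$. The involution $\theta$ commutes with loop rotation, so it
extends to $LG\rtimes\bGm$, trivially on the second factor. The action on $\LX$
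and the involution $\psi=\psi_x$ extend by the same formulas. The torus
$\widehat T=T\times\bGm$ is $\psi$-stable. It preserves $Z$ and each Bruhat
cell, and hence each $I$-orbit by Lemma~\ref{param}(i).

Let $\mu=(2\check\rho,m)\in X_*(\widehat T)$, where $2\check\rho$ is the sum of
the positive coroots and $m\gg0$. Then $\fI$ is the part of $L\fg$ where $\mu$
has weights $\geq0$. Put
\[
\lambda=\mu+\psi(\mu).
\]
A weight of $\widehat T$ which is $\ge0$ on $\lambda$ is $\ge0$ on $\mu$ or on
$\psi(\mu)$. Therefore
\begin{equation}\label{weights}
(L\fg)_{\lambda\geq0}\subset\fI+\psi(\fI).
\end{equation}

Embed $G$ in $\mathrm{SL}_r$ with $T$ diagonal. For $e\gg0$, the map
$y\mapsto yx^{-1}-1$ identifies $Z$ with a closed subscheme of the affine space
$V=t^{-e}\mathrm{Mat}_r(k[\![t]\!])$, and $x$ with $0$. Since
$\psi(\lambda)=\lambda$, the action of $\lambda$ becomes conjugation by
\eqref{translate}, so it is linear. The coefficients of $t^n$ have weight $2mn$
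up to a bounded error. Hence $V=V_{<0}\times V_{\geq0}$ with $V_{<0}$
finite-dimensional. Define
\[
S=Z\cap V_{<0}.
\]
This is an affine scheme of finite type, and $\lambda^{-1}$ contracts it to
$x$.

\begin{lem}\label{lifting}
The action map $I\times S\to Z$ has the infinitesimal lifting property at
$(1,x)$ for local Artin $k$-algebras.
\end{lem}
\begin{proof}
Let $(R,\fm)$ be such an algebra, with residue field $k$, and let
$0\ne\varepsilon\in\fm$ satisfy $\varepsilon\fm=0$. We are given $y\in Z(R)$
and a preimage of $y$ modulo $\varepsilon$, centred at $(1,x)$. Lift its first
component to $I(R)$ and act by the inverse. This reduces us to the preimage
$(1,v\bmod\varepsilon)$, where
\[
y=v+\varepsilon\eta,\qquad v\in V_{<0}\otimes\fm,\quad\eta\in V_{\ge0}(k).
\]

We claim that $\eta\in T_xZ$. The ideal of $Z$ is generated by polynomials $f$
with $f\circ\lambda(a)=a^df$ for some $d$. If $d<0$, then $df_0$ vanishes on
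$V_{\geq0}$. If $d\geq0$, then $f$ is constant on $V_{<0}$, hence zero there,
and $0=f(y)=\varepsilon\,df_0(\eta)$. This proves the claim.

By \eqref{translate} it follows that $\eta\in L\fg$ and $\psi\eta=-\eta$. By
\eqref{weights}, $\eta=\xi_1+\psi\xi_2$ with $\xi_1,\xi_2\in\fI$. Thus
$\eta=\frac12(\eta-\psi\eta)=\xi-\psi\xi$ for $\xi=\frac12(\xi_1-\xi_2)$. Then
$(1-\varepsilon\xi)\cdot y=v$, so $v\in S(R)$ and $(1+\varepsilon\xi,v)$ is the
required lift.
\end{proof}

\subsection{Pointwise purity}
We use three standard facts about a scheme $S$ of finite type over $\bF_q$.
Cohomology is taken over $k$.
\begin{itemize}
\item[(1)] In our normalization, the $\IC$-complex of a local system of weight
$0$ on a smooth subvariety is pure of weight $0$ \cite[5.3.2]{BBD}.
\item[(2)] If $K$ is pure of weight $0$, then $H^i(K_x)$ has weights $\leq i$
and $H^i(S,K)$ has weights $\geq i$ \cite[5.1.8, 5.1.14]{BBD}.
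\item[(3)] Let $S$ be a closed stable subscheme of a representation of $\bGm$
with positive weights, and let $a:\bGm\times S\to S$ be the action. If
$a^*K\cong\pr_2^*K$, then $H^i(S,K)\to H^i(K_0)$ is an isomorphism
\cite[\S3]{S1}.
\end{itemize}

\begin{prop}\label{pure}
Let $\cO\subset Z$ be an $I$-orbit and $\cL$ an irreducible equivariant local
system on it. Then $H^i(\IC(\cO,\cL)_x)$ is pure of weight $i$.
\end{prop}
\begin{proof}
Choose a chart $Z^0\times\bA^\infty\to Z$ with a point above $x$, and pull it
back along $I\times S\to Z$. The result descends to an \'etale map
$W\to I_n\times S$, where $I_n$ is a finite-dimensional quotient of $I$. For
large $n$ the projection to $Z^0$ factors through $W$, and by equivariance the
pullbacks of $(\cO,\cL)$ along the two maps
\[
S\longleftarrow W\longrightarrow Z^0
\]
agree. The left map is smooth. The right map is smooth at the chosen point
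above $(1,x)$, by Lemma~\ref{lifting} and the formal smoothness of $I\to I_n$
and of $\bA^\infty$. So $S\cap\cO$ is smooth near $x$, hence everywhere by
contraction, and
\[
\IC(\cO,\cL)_x\cong K_x,\qquad K=\IC(S\cap\cO,\cL).
\]

Since $\cL$ has trivial square, the K\"unneth formula for $H^1(-,\bZ/2)$ shows
that on each component of $\bGm\times(S\cap\cO)$ the sheaves $a^*\cL$ and
$\pr_2^*\cL$ differ by a Kummer sheaf of order at most two. So if $\bGm$ acts
through $\lambda^{-2}$, they are isomorphic, and $a^*K\cong\pr_2^*K$. Now
$H^i(K_x)=H^i(S,K)$ by (3), and this is pure of weight $i$ by (1) and (2).
\end{proof}

\section{Hecke operators and the Tate property}\label{Hecke}

Call a Frobenius module \emph{Tate} if each eigenvalue is a root of unity times
an integral power of $q$. Enlarging $\bF_q$ does not affect this condition.
Call an $I$-equivariant Weil complex \emph{Tate along} an orbit if the modules
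$V^i_\cL$ in \eqref{isotypic} are Tate, and \emph{Tate} if this holds along
every orbit. These conditions are preserved by cones, truncations and integral
Tate twists.

For a closed union of orbits $Y\subset Z$, let $\cN(Y)$ be the triangulated
category generated by the complexes $j_*(\cL\otimes V)$. Here $j:\cO\to Y$ is
the inclusion of an $I$-orbit, $\cL$ is an irreducible equivariant local system
on $\cO$, and $V$ is a Tate Frobenius module.

\subsection{Simple parahoric orbits}
Suppose that $Y$ is $P_s$-stable. The map of quotient stacks
$\pi:I\backslash Y\to P_s\backslash Y$ is a $\bP^1$-bundle, and we put
$A_s=\pi^*\pi_*$.

Let $\Omega\subset Y$ be a $P_s$-orbit and $H$ the stabilizer of a rational
point. Over $P_s\backslash\Omega$ the map $\pi$ is $[\bP^1/H]\to BH$, and the
$I$-orbits in $\Omega$ correspond to the $H$-orbits in $\bP^1$. Write
\[
\Omega=\Omega^\circ\sqcup\partial\Omega,\qquad\bP^1=C\sqcup D,
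\]
where $\Omega^\circ$ and $C$ are the open orbits. The image of $H$ in
$\mathrm{PGL}_2$ is infinite and preserves the finite set $D$, so $|D|\leq2$.
Thus $C$ is $\bP^1$, $\bA^1$ or $\bGm$. As $p\ne 2$, a rank one local system on
$C$ with trivial square is either geometrically constant or a nontrivial Kummer
sheaf on $\bGm$, and the latter has no cohomology. Therefore
\begin{equation}\label{curve}
\text{$R\Gamma_c(C,K)$ and $R\Gamma(C,K)$ are Tate if $K$ is Tate along
$\Omega^\circ$.}
\end{equation}

\begin{lem}\label{line}
Suppose $K$ is Tate along $\Omega^\circ$. Then $K$ is Tate on all of $\Omega$
if and only if $A_sK$ is Tate along $\Omega^\circ$. Moreover, $A_s$ preserves
Tate complexes.
\end{lem}
\begin{proof}
By proper base change, the stalk of $A_sK$ along any $I$-orbit of $\Omega$ is
$R\Gamma(\bP^1,K)$. Both claims follow from \eqref{curve} and the triangle
\[
R\Gamma_c(C,K)\longrightarrow R\Gamma(\bP^1,K)\longrightarrow
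\bigoplus_{d\in D}K_d.\qedhere
\]
\end{proof}

Let $h$, $h^\circ$ and $i$ be the inclusions of $\Omega$, $\Omega^\circ$ and
$\partial\Omega$ into $Y$. For a complex $E$ on $BH$, the Gysin triangle of the
divisor $D\subset\bP^1$ gives a triangle
\begin{equation}\label{Gysin}
i_*(\pi^*E|_{\partial\Omega})(-1)[-2]\longrightarrow h_*\pi^*E
\longrightarrow h^\circ_*(\pi^*E|_{\Omega^\circ}).
\end{equation}

\begin{lem}\label{stable}
The functor $A_s$ preserves $\cN(Y)$.
\end{lem}
\begin{proof}
Let $j:\cO\to Y$ be an $I$-orbit and $\Omega=P_s\cdot\cO$. Smooth base change
gives $A_sj_*\cL=h_*\pi^*E$, where $E$ is the direct image of $\cL$ under
$I\backslash\cO\to BH$. The stalk of $E$ is either $R\Gamma(C,\cL)$ or a sum of
stalks of $\cL$ at points of $D$, so it is Tate by \eqref{curve}. Since
$\partial\Omega$ is a disjoint union of $I$-orbits that are open and closed in
it, both outer terms of \eqref{Gysin} lie in $\cN(Y)$.
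\end{proof}

\subsection{The Tate property}

\begin{prop}\label{Tate}
Let $j:\cO\to Z$ be an $I$-orbit and $\cL$ an irreducible equivariant local
system on it. Then $j_*\cL$ is Tate.
\end{prop}
\begin{proof}
We may assume $\cO\subset X_w$ and $Z=Z_w$. We use induction on $l(w)$ and the
two cases of Lemma~\ref{dichotomy}.

In case (b), let $B\subset Y$ be the union of the $I$-orbits along which some
object of $\cN(Y)$ is not Tate. The generators of $\cN(Y)$ are Tate along the
open orbit $\cO$, so $\overline B\neq Y$. Let $P_s\subset P$, and let $\Omega$
be a $P_s$-orbit in $Y$ with $\Omega^\circ\not\subset B$. For each
$K\in\cN(Y)$, both $K$ and $A_sK$ are Tate along $\Omega^\circ$, by
Lemma~\ref{stable}. So $\Omega\cap B=\emptyset$ by Lemma~\ref{line}. In other
words, if a $P_s$-orbit meets $B$, then its dense $I$-orbit lies in $B$. Hence
$\overline B$ is $P_s$-stable. As $I$ and these $P_s$ generate $P$, which is
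transitive on $Y$, we conclude that $B=\emptyset$.

In case (a), take $Y=Z$ and $\Omega=P_s\cdot x'$. Then $\Omega^\circ=\cO$,
$\partial\Omega=I\cdot x'$, $C=\bA^1$, and $D$ is a point. Since $\cL$ is
constant on $C$, we have $\cL=\pi^*E|_\cO$ for a rank one local system $E$ on
$BH$. The complex $K=i_*(\pi^*E|_{\partial\Omega})$ is Tate by induction. As
$[D/H]=BH$, the triangle \eqref{Gysin} reads
\[
K(-1)[-2]\longrightarrow A_sK\longrightarrow j_*\cL.
\]
By Lemma~\ref{line} the middle term is Tate, and hence so is $j_*\cL$.
\end{proof}

\begin{cor}\label{ICTate}
The complex $\IC(\cO,\cL)$ is Tate.
\end{cor}
\begin{proof}
Let $K$ be a Tate complex on a locally closed union of orbits, and let $j$ be
the inclusion of an orbit open in its support. By Proposition~\ref{Tate}, the
cone of $K\to j_*j^*K$ is Tate, and its support is smaller. By induction, $K$
is an iterated extension of shifts of complexes $j_*(\cL'\otimes V)$ with $V$
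Tate. So direct images along inclusions of unions of orbits preserve Tate
complexes. The same d\'evissage works in any chart, with the connected
components of the orbits as strata. By Deligne's formula \cite[2.1.11]{BBD},
the $\IC$-complex is obtained from $\cL$ by such direct images and truncations.
\end{proof}

\begin{rem}
A finite-dimensional symmetric variety is a single $G$-orbit. There the
paragraph on case (b), with $G$ in place of $P$, is the whole proof of
Proposition~\ref{Tate}, and Lemma~\ref{dichotomy} is not needed.
\end{rem}

\section{Parity vanishing and Poincar\'e polynomials}\label{results}

\subsection{Purity and parity vanishing}

\begin{thm}\label{main}
Let $\cO\subset\LX$ be an orbit of $I$, of $L^+G$, or of any other parahoric,
and let $\cL$ be an irreducible equivariant local system on $\cO$.
\begin{itemize}
\item[(i)] $\sH^i\IC(\cO,\cL)=0$ for odd $i$.
\item[(ii)] At every $\bF_{q^n}$-point, each Frobenius eigenvalue on the stalk
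of $\sH^{2i}\IC(\cO,\cL)$ is $q^{ni}$ times a root of unity.
\item[(iii)] The same two statements hold for the $!$-restriction of
$\IC(\cO,\cL)$ to any orbit.
\end{itemize}
In particular, $\IC(\cO,\cL)$ is $*$- and $!$-pointwise pure of weight $0$.
\end{thm}
\begin{proof}
By \eqref{IC=IC} we may assume that $\cO$ is an $I$-orbit. By \eqref{isotypic}
it suffices to check (i) and (ii) at rational points $x\in N$. An eigenvalue on
$H^i(\IC(\cO,\cL)_x)$ is a root of unity times $q^d$ with $d\in\bZ$, by
Corollary~\ref{ICTate}. It has weight $i$ by Proposition~\ref{pure}. Thus
$i=2d$, which proves (i) and (ii).

For (iii), work in a chart. Since $\cL\cong\cL^\vee$, the $!$-restriction to a
smooth stratum of codimension $c$ is the linear dual of the $*$-restriction,
shifted and twisted by $(-c)[-2c]$. This operation preserves (i) and (ii).
\end{proof}

The complexes $\IC_{\xi,v}$ and $\IC_{\chi,\nu}$ of \cite{CY2} are the shifts
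$\IC(\cO,\cL)[\delta(\cO)]$ for Iwahori and spherical orbits, where the
integers $\delta(\cO)$ come from a chosen dimension theory. By
Theorem~\ref{main} they are pointwise pure of weight $\delta(\cO)$, and their
$\sH^i$ vanishes when $i+\delta(\cO)$ is odd. By \eqref{isotypic}, the
coefficients of the class of $\sH^i$ lie in
$\mathbb N\,q^{(i+\delta(\cO))/2}$. These are all the assertions of
\cite[\S7.1]{CY2}.

\subsection{Twisted affine Kazhdan--Lusztig--Vogan polynomials}
Fix either $I$ or $L^+G$. For irreducible equivariant local systems $\cL$ on
$\cO$ and $\cL'$ on $\cO'$, put
\[
P_{\cL',\cL}=\sum_i\,[\sH^i\IC(\cO,\cL)|_{\cO'}:\cL']\;q^{i/2},
\]
with $q$ now an indeterminate. These are the twisted affine
Kazhdan--Lusztig--Vogan polynomials for $I$, and the twisted relative
Kostka--Foulkes polynomials for $L^+G$. To state their characterization we use
the notation of \cite[\S6]{CY2}. Thus $[\cL']$ is the class of the extension by
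zero in the Grothendieck group, with Frobenius eigenvalues taken up to roots of
unity, and $D_\delta$ is Verdier duality normalized by $\delta$.

\begin{cor}\label{KLV}
We have $P_{\cL',\cL}\in\mathbb N[q]$. The element
$\sum_{\cL'}P_{\cL',\cL}[\cL']$ is the only solution of
$D_\delta F=q^{-\delta(\cO)}F$ of the form
\[
F=[\cL]+\sum_{\cO'\neq\cO}Q_{\cL'}[\cL'],\qquad
Q_{\cL'}\in\bZ[q^{1/2}],\quad
\deg_qQ_{\cL'}\leq\tfrac12(\delta(\cO)-\delta(\cO')-1).
\]
\end{cor}
\begin{proof}
Theorem~\ref{main} gives the first claim and shows that
$\sum P_{\cL',\cL}[\cL']$ is the class of $\IC(\cO,\cL)$. This class is a
solution, by self-duality and the support condition. For uniqueness, subtract
two solutions and take a maximal orbit $\cO'$ carrying a nonzero coefficient
$Q$. Modulo smaller orbits we have $D_\delta[\cL']=q^{-\delta(\cO')}[\cL']$.
Hence $Q(q)=q^{\delta(\cO)-\delta(\cO')}Q(q^{-1})$, which contradicts the
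degree bound.
\end{proof}

\begin{rem}
The sign in $\gamma(-t)$ was never used. The same proof therefore gives the
purity and parity theorems of \cite{CY1} for the untwisted involution.
\end{rem}

\begin{thebibliography}{SVW}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BKV]{BKV} A.~Bouthier, D.~Kazhdan and Y.~Varshavsky,
\emph{Perverse sheaves on infinite-dimensional stacks, and affine Springer
theory}, Adv. Math. \textbf{408} (2022).

\bibitem[CY1]{CY1} T.-H.~Chen and L.~Yi,
\emph{Singularities of orbit closures in loop spaces of symmetric varieties},
arXiv:2310.20006.

\bibitem[CY2]{CY2} T.-H.~Chen and L.~Yi,
\emph{Singularities of orbit closures in loop spaces of symmetric varieties II:
twisted cases}, arXiv:2609.39079.

\bibitem[CY3]{CY3} T.-H.~Chen and L.~Yi,
\emph{Matsuki duality for loop groups}, arXiv:2604.15712.

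\bibitem[D]{D} V.~Drinfeld,
\emph{Infinite-dimensional vector bundles in algebraic geometry: an
introduction}, The unity of mathematics, Progr. Math. \textbf{244} (2006),
263--304.

\bibitem[KL]{KL} D.~Kazhdan and G.~Lusztig,
\emph{Schubert varieties and Poincar\'e duality},
Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem[LV]{LV} G.~Lusztig and D.~Vogan,
\emph{Singularities of closures of $K$-orbits on flag manifolds},
Invent. Math. \textbf{71} (1983), 365--379.

\bibitem[MS]{MS} J.~G.~M.~Mars and T.~A.~Springer,
\emph{Hecke algebra representations related to spherical varieties},
Represent. Theory \textbf{2} (1998), 33--69.

\bibitem[R]{R} R.~W.~Richardson,
\emph{Orbits, invariants, and representations associated to involutions of
reductive groups}, Invent. Math. \textbf{66} (1982), 287--312.

\bibitem[S1]{S1} T.~A.~Springer,
\emph{A purity result for fixed point varieties in flag manifolds},
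J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1984), 271--282.

\bibitem[S2]{S2} T.~A.~Springer,
\emph{Some results on algebraic groups with involutions},
Adv. Stud. Pure Math. \textbf{6} (1985), 525--543.

\bibitem[SVW]{SVW} W.~Soergel, R.~Virk and M.~Wendt,
\emph{Equivariant motives and geometric representation theory},
arXiv:1809.05480.

\bibitem[V]{V} R.~Virk,
\emph{Some geometric facets of the Langlands correspondence for real groups},
arXiv:1312.7483.

\end{thebibliography}
\end{document}
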